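\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Conf}{\mathcal{C}}

\title{Minimal projective planes in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

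\begin{abstract}
We determine the degrees of the linearly full harmonic maps from the real projective plane to round spheres, answering a question of Karpukhin. We then prescribe their branch points and higher singularities. The singularity types of a map to $S^{2m}$ are highest weights of $\Sp_{2m}$. For even $m$, we prove that a list of types occurs at every choice of points if and only if the corresponding tensor product has a nonzero vector fixed by the symmetric subgroup $\GL_m$. For general points, the dimension of the fixed space is a sharp lower bound for the number of maps. For the four-sphere we list all the singularities that occur.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Harmonic spheres and projective planes}
Let $S^n\subset\RR^{n+1}$ be the unit sphere, $n\geq 2$. A map to $S^n$ is \emph{full} if its image spans $\RR^{n+1}$. A nonconstant harmonic map $\phi:S^2\to S^n$ is a branched minimal immersion. By the work of Calabi \cite{Cal} and Barbosa \cite{Bar}, if $\phi$ is full then $n=2m$ and the area of $\phi$ is $4\pi d$, for an integer $d\geq m(m+1)/2$ called its \emph{degree}. All these degrees occur, and Fern\'andez \cite{Fer} proved that the full maps of degree $d$ form a variety of complex dimension $2d+m^2$.

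A harmonic map $\RP^2\to S^n$ is a harmonic map from $S^2$ which is invariant under the antipodal involution. We give it the degree $d$ of this lift, so that its area is $2\pi d$. Ejiri \cite{Eji} showed that a full harmonic map $\RP^2\to S^{2m}$ can exist only for even $m$, that the Veronese surface is the only one of lowest degree, and he studied the rotationally symmetric examples. Gabdurakhmanov \cite{Gab} proved that the degree is odd when $m=2$, and described the maps of degrees $3$ and $5$.

These maps induce the metrics on $\RP^2$ that are extremal for Laplace eigenvalues, and they are central to Karpukhin's proof \cite{Kar} of the sharp isoperimetric inequality for all eigenvalues of the projective plane. In \cite[\S 2.1]{Kar} he asks whether the restriction on the degree found for $S^4$ has an analogue in higher dimensions. For more recent work on the index of these maps, see \cite{BM}.

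The degree is determined by finer local invariants, namely the branch points and the \emph{higher singularities}, at which the osculating spaces degenerate. Maps with few singular points were studied by Bolton, Vrancken and Woodward \cite{BVW}, and the singularities of spheres in $S^4$ by Bolton and Woodward \cite{BW}.

\subsection{Degrees and singularities}
We first answer Karpukhin's question. Theorem \ref{degrees} shows that a full harmonic map $\RP^2\to S^{2m}$ of degree $d$ exists if and only if
\begin{equation*}
m \text{ is even},\qquad d\geq \frac{m(m+1)}{2},\qquad d\equiv \frac m2 \pmod 2 .
\end{equation*}
The new part is the congruence, since the examples needed are of the kind considered in \cite{Bar,Eji}. In particular, the areas of minimal projective planes in unit spheres are the numbers $2\pi d$, where $d$ is any positive integer other than $1,2,4,6,8$.

Our main theorem prescribes the singularities. At each point they are recorded by a partition $\lambda$ with at most $m$ parts, which we call the \emph{type} of the point. We regard $\lambda$ as the highest weight of an irreducible representation $V_\lambda$ of $\Sp_{2m}$. For maps from $S^2$, the results of Lu, Mukhin and Varchenko on self-dual spaces of polynomials \cite{LMV} imply that a list of types occurs precisely when the tensor product of the representations has a nonzero $\Sp_{2m}$-invariant. On $\RP^2$ we find that the symmetric subgroup $\GL_m\subset\Sp_{2m}$ takes over this role. Let $m$ be even and put
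\begin{equation*}
N=\dim\,(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^s})^{\GL_m}.
\end{equation*}
Theorem \ref{main} shows that the types $\lambda^1,\dots,\lambda^s$ can be realized at every choice of $s$ distinct points of $\RP^2$ if and only if $N>0$. For general points there are at least $N$ such maps up to isometry, and there are exactly $N$ on a nonempty open set of configurations. It follows that every nonempty space of full harmonic maps $\RP^2\to S^{2m}$ of degree $d$ has real dimension $2d+m^2$.

When $s\leq 2$ or $m=2$ we also prove that $N=0$ excludes the types at every configuration, and Theorem \ref{four} gives the explicit answer for $S^4$. When $m\geq3$, $s\geq 3$ and $N=0$, we do not decide whether the types can occur at some configurations but not at others.

The proof uses the signature of an indefinite Hermitian form attached to the Gaudin model. This way of bounding numbers of real solutions is due to Mukhin and Tarasov \cite{MT}, and Lu \cite{Lu} applied it to self-dual spaces, in both cases for the usual conjugation of $\PP^1$. Here the total signature is not enough. Each real solution determines a real form of $\SO_{2m+1}$, and only the compact form gives a map to a sphere. We therefore split the signature according to the real form, show that the compact part is a deformation invariant, and compute it by pinching the equator of $S^2$. Degenerations of the Gaudin model of this kind are studied in general in \cite{Ryb1}.

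\subsection{Outline of the paper}
Section \ref{curves} translates harmonic projective planes into differential operators. We recall the directrix curve, define the type of a point, identify the operators that come from $\RP^2$, and determine the degrees.

In Section \ref{gaudin} we state the facts about the Gaudin model that we use. We then define a signed count of harmonic projective planes and compute it.

Section \ref{singularities} contains the existence theorem and its applications to simple singularities and to the four-sphere.

\subsection{Some notations}
We identify $S^2$ with $\PP^1$, with coordinate $u$. The antipodal map is $\sigma(u)=-1/\bar u$, and we put $\kappa(u)=-1/u$. We fix $m\geq1$ and write $(\cdot,\cdot)$ for the standard bilinear form on $\CC^{2m+1}$. Partitions $\lambda=(\lambda_1\geq\dots\geq\lambda_m\geq0)$ have at most $m$ parts, $|\lambda|$ is the sum of the parts, and $\lambda$ is \emph{even} if all its parts are even. We write $\g=\mathfrak{sp}_{2m}(\CC)$, and $\GL_m\subset\Sp_{2m}$ is the stabilizer of two complementary Lagrangian subspaces.

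We use two standard facts (see \cite{GW}). The invariant bilinear form on a self-dual irreducible representation of highest weight $\lambda$ has symmetry $(-1)^{\langle\lambda,2\rho^\vee\rangle}$. This sign is $(-1)^{|\lambda|}$ for $V_\lambda$, and $(-1)^{m(m+1)/2}$ for the spin representation of $\mathrm{Spin}_{2m+1}$. Next, by the Cartan--Helgason theorem, $V_\lambda^{\GL_m}$ is a line if $\lambda$ is even and is zero otherwise.

\section{Directrix curves, opers and the antipodal map}\label{curves}

\subsection{The directrix curve}
An isotropic subspace $W\subset\CC^{2m+1}$ of dimension $m$ is spanned by the vectors $e_{2j-1}+ie_{2j}$ for some positively oriented orthonormal basis $e_0,\dots,e_{2m}$ of $\RR^{2m+1}$. The vector $\pi(W)=e_0$ depends only on $W$, and
\begin{equation}\label{orientation}
\pi(\overline W)=(-1)^m\pi(W).
\end{equation}
A holomorphic curve $\xi:\PP^1\to\PP^{2m}$ is \emph{totally isotropic} if it lies in no hyperplane and its local lifts satisfy $(\xi^{(i)},\xi^{(j)})=0$ for $i+j<2m$. The span of $\xi,\dots,\xi^{(m-1)}$ then extends to an isotropic subbundle $W_\xi$ of rank $m$ of the trivial bundle.

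\begin{thm}[Calabi \cite{Cal}, Barbosa \cite{Bar}]\label{calabi}
The assignment $\xi\mapsto\pm\,\pi\circ W_\xi$ is a bijection between totally isotropic curves and pairs $\pm\phi$ of full harmonic maps $S^2\to S^{2m}$. If $\phi$ has degree $d$, then $\deg W_\xi=-2d$.
\end{thm}

The curve $\xi$ is the \emph{directrix} of $\phi$.

\subsection{Opers and types}
Let $\Omega\subset\CC$ be a connected open set, and let $D$ be a monic linear differential operator of order $2m+1$, holomorphic on $\Omega$, all of whose solutions are single-valued. Its \emph{Cauchy kernel} $G(u,v)$ is the solution in $u$ with $\partial_u^iG(u,v)|_{u=v}=\delta_{i,2m}$ for $0\leq i\leq 2m$.

\begin{defn}
Such an operator is an \emph{oper} if its formal adjoint is $D^*=-D$. An oper is \emph{rational} if all its solutions are rational functions.
\end{defn}

In the usual terminology, these are the $\SO_{2m+1}$-opers with trivial monodromy. We say that a vector of functions $\eta=(f_0,\dots,f_{2m})$ is \emph{normalized} if
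\begin{equation*}
(\eta^{(i)},\eta^{(j)})=0\ \text{ for } i+j<2m,\qquad (\eta^{(2m)},\eta)=1.
\end{equation*}

\begin{lemma}\label{kernel}
A basis $\eta$ of $\ker D$ is normalized if and only if $G(u,v)=(\eta(u),\eta(v))$. Such a basis exists if and only if $D$ is an oper.
\end{lemma}

\begin{proof}
If $\eta$ is normalized, then $(\eta(u),\eta(v))$ satisfies the conditions defining $G$. The converse follows by differentiating the expansion
\begin{equation*}
G(u,v)=(u-v)^{2m}/(2m)!+O((u-v)^{2m+1}).
\end{equation*}
By variation of constants, $G=\sum_a f_a(u)g_a(v)$, where $(f_a)$ is a basis of $\ker D$ and $(g_a)$ is a basis of $\ker D^*$. The expansion then shows that $G(v,u)$ is the Cauchy kernel of $-D^*$. Hence $D^*=-D$ if and only if the nondegenerate tensor $G$ is symmetric, that is, has the form $\sum_a f_a\otimes f_a$ in some basis.
\end{proof}

Let $\xi$ be a rational lift of a totally isotropic curve, and put $q=(\xi^{(2m)},\xi)$. The Gram matrix of $\xi,\dots,\xi^{(2m)}$ vanishes above the antidiagonal and has entries $\pm q$ on it. Thus the square of the Wronskian of $\xi$ is $\pm q^{2m+1}$, and $q$ is a nonzero square in $\CC(u)$. Multiplying $\xi$ by a function $f$ multiplies $q$ by $f^2$. Therefore the curve has a normalized rational lift $\eta$, unique up to sign. By Lemma \ref{kernel}, the monic operator annihilating $\eta$ is a rational oper, and all rational opers arise in this way.

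If $g$ is a M\"obius transformation and $\eta$ is normalized, then so is $(g')^{-m}\,\eta\circ g$. In other words, $\eta$ is a vector of sections of $K^{-m}$, where $K$ is the canonical bundle. The corresponding oper is
\begin{equation}\label{pullback}
g^*D=(g')^{m+1}\circ D_g\circ (g')^m,
\end{equation}
where $D_g$ is obtained from $D$ by substituting $g(u)$ for $u$ and $(g')^{-1}\partial$ for $\partial$.

The \emph{exponents} of a rational oper at $x\in\PP^1$ are the orders at $x$ of its nonzero solutions, regarded as sections of $K^{-m}$. They are $2m+1$ distinct integers. Taking the adjoint replaces an exponent $e$ by $2m-e$, so they have the form
\begin{equation*}
m,\quad m\pm\ell_1,\ \dots,\ m\pm\ell_m,\qquad \ell_j=\lambda_j+m+1-j,
\end{equation*}
for a unique partition $\lambda$.

\begin{defn}
The partition $\lambda=\lambda(x)$ is the \emph{type} at $x$ of the oper, or of the harmonic map. The point $x$ is \emph{singular} if $\lambda(x)\neq0$.
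\end{defn}

The numbers $\lambda_j-\lambda_{j+1}$, for $j<m$, are ramification indices of the directrix and its associated curves; these are the higher singularities. The remaining index $\lambda_m$ is the branching order of the harmonic map. The Pl\"ucker formulas take the following form.

\begin{lemma}\label{plucker}
We have $2d=m(m+1)+\sum_{x\in\PP^1}|\lambda(x)|$.
\end{lemma}

\begin{proof}
The product $\eta\wedge\eta'\wedge\dots\wedge\eta^{(m-1)}$ is a rational section of the line bundle $\det W_\xi\otimes K^{-m(m+1)/2}$, which has degree $m(m+1)-2d$. Its order at $x$ is $\sum_{j=1}^m(m-\ell_j-(j-1))=-|\lambda(x)|$.
\end{proof}

\subsection{Real and definite opers}
Suppose now that $\Omega\subset\CC^*$ is stable under $\sigma$. The formula
\begin{equation*}
(Jf)(u)=u^{2m}\,\overline{f(\sigma u)}
\end{equation*}
defines an antilinear involution of the holomorphic functions on $\Omega$. Let $\overline D$ be obtained from $D$ by replacing each coefficient $b(u)$ by $\overline{b(\bar u)}$, and put $D^\sigma=\kappa^*\overline D$. If $\eta$ is a normalized basis for $D$, then $J\eta$ is a normalized basis for $D^\sigma$.

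We call an oper \emph{real} if $D^\sigma=D$. In that case $J$ preserves $\ker D$, and $J\otimes J$ fixes $G$ by Lemma \ref{kernel}. Hence $\ker D$ has a basis with
\begin{equation}\label{realbasis}
Jf_a=f_a,\qquad G=\sum_a\varepsilon_a\,f_a\otimes f_a,\qquad \varepsilon_a=\pm1.
\end{equation}

\begin{defn}
An oper is \emph{definite} if it is real and all the signs $\varepsilon_a$ are equal.
\end{defn}

The signs can be read from the Hermitian kernel
\begin{equation*}
H(u,v)=\bar v^{2m}G(u,\sigma v)=\sum_a\varepsilon_a f_a(u)\overline{f_a(v)}.
\end{equation*}
Indeed, the Wronskian matrix of the $f_a$ is invertible. So, for any $u_0\in\Omega$,
\begin{equation}\label{inertia}
\big(\partial_u^i\partial_{\bar v}^jH(u_0,u_0)\big)_{0\leq i,j\leq 2m}
\end{equation}
is a nondegenerate Hermitian matrix whose eigenvalues have the signs $\varepsilon_a$.

We say that a full harmonic map $\phi:S^2\to S^{2m}$ is \emph{antipodal} if $\phi\circ\sigma=\pm\phi$. Two maps are \emph{congruent} if they differ by an isometry of $S^{2m}$. The first assertion below recovers Ejiri's restriction on $m$.

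\begin{prop}\label{dictionary}
An antipodal map satisfies $\phi\circ\sigma=(-1)^m\phi$. Passing to the oper gives a bijection between congruence classes of antipodal maps and definite rational opers.
\end{prop}

\begin{proof}
Let $\phi=\pi\circ W_\xi$, with normalized lift $\eta$. The curve $\overline{\xi\circ\sigma}$ is totally isotropic, with normalized lift $J\eta$ and bundle $\overline{W_\xi\circ\sigma}$. By \eqref{orientation}, its harmonic map is $(-1)^m\phi\circ\sigma$. By Theorem \ref{calabi}, $\phi$ is antipodal if and only if the two curves coincide, that is, $J\eta=\pm\eta$. In that case
\begin{equation}\label{realW}
W_\xi\circ\sigma=\overline{W_\xi},
\end{equation}
and the first assertion follows. Moreover, either $\eta$ or $i\eta$ is fixed by $J$, so the oper is definite.

Conversely, if a rational oper is definite, then a basis as in \eqref{realbasis} is normalized after multiplication by $1$ or $i$, so it defines an antipodal map. Any two such bases differ by a real orthogonal matrix.
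\end{proof}

Thus, for even $m$, antipodal maps are the full harmonic maps $\RP^2\to S^{2m}$. For odd $m$ they give the full harmonic maps $\RP^2\to\RP^{2m}$ which do not lift to the sphere. We treat both cases together. The types at $x$ and $\sigma x$ agree, so we can speak of the type at a point of $\RP^2$.

\begin{ex}[Monomial curves]\label{monomial}
Given a partition $\lambda$, let $I=\{0,\pm\ell_1,\dots,\pm\ell_m\}$, and let $D_\lambda$ be the monic operator on $\CC^*$ with solutions $u^{m+e}$, $e\in I$. Put $c_e=\prod_{e'\in I\setminus\{e\}}(e-e')^{-1}$. By Lagrange interpolation, $\sum_e c_e\exp(ew)=w^{2m}/(2m)!+O(w^{2m+1})$. Hence
\begin{equation*}
G(u,v)=\sum_{e\in I}c_e\,u^{m+e}v^{m-e},\qquad H(u,v)=\sum_{e\in I}(-1)^{m+e}c_e\,u^{m+e}\bar v^{m+e}.
\end{equation*}
Since $c_{-e}=c_e$, the operator $D_\lambda$ is a rational oper. It has type $\lambda$ at $0$ and $\infty$ and no other singular points. It is real, because $Ju^{m+e}=(-1)^{m+e}u^{m-e}$.

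The sign of $c_0$ is $(-1)^m$ and that of $c_{\pm\ell_j}$ is $(-1)^{j-1}$. So the coefficient of $H$ is positive for $e=0$, and has sign $(-1)^{\lambda_j}$ for $e=\pm\ell_j$. We conclude that \emph{$D_\lambda$ is definite if and only if $\lambda$ is even}. These curves give rotationally symmetric maps, as in \cite{Bar,Eji}.
\end{ex}

\subsection{The degrees}

\begin{thm}\label{degrees}
An antipodal map $S^2\to S^{2m}$ of degree $d$ exists if and only if $d-m(m+1)/2$ is a nonnegative even integer. If $m\geq2$, it can be chosen to be an immersion.
\end{thm}

\begin{proof}
For $\lambda=(2a,0,\dots,0)$ the oper $D_\lambda$ is definite. By Lemma \ref{plucker}, the corresponding map has degree $m(m+1)/2+2a$. It is unbranched if $m\geq2$, since then $\lambda_m=0$.

Conversely, take an antipodal map of degree $d$. Lemma \ref{plucker} gives $d\geq m(m+1)/2$. Let $\mathbb S$ be the spin representation. It has an antilinear automorphism $\mathsf j$, commuting with the compact spin group, such that $\mathsf j^2=(-1)^{m(m+1)/2}$. To a maximal isotropic subspace $W$ corresponds its line of pure spinors $L_W\subset\mathbb S$, which is the only line preserved by the stabilizer of $W$ in the complex spin group. This characterization gives $\mathsf jL_W=L_{\overline W}$. As line bundles, $L_W^{\otimes2}\cong\det W$.

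It follows that $L_{W_\xi}\cong\mathcal O(-d)$ and, by \eqref{realW}, that $\mathsf j$ is an antiholomorphic lift of $\sigma$ to this bundle. On the other hand, $(v_0,v_1)\mapsto(-\bar v_1,\bar v_0)$ lifts $\sigma$ to $\mathcal O(-1)$, and induces a lift to $\mathcal O(-d)$ with square $(-1)^d$. The two lifts differ by a holomorphic automorphism of $\mathcal O(-d)$, which is a constant $c$. Therefore
\begin{equation*}
(-1)^{m(m+1)/2}=|c|^2(-1)^d,
\end{equation*}
and $d\equiv m(m+1)/2\pmod 2$.
\end{proof}

\begin{corol}
The areas of the branched minimal immersions of $\RP^2$ in unit spheres are the numbers $2\pi d$, for $d$ a positive integer different from $1,2,4,6,8$. All of them are attained by immersions.
\end{corol}

\begin{proof}
For even $m$ we have $m(m+1)/2\equiv m/2\pmod 2$. The case $m=2$ gives all odd $d\geq3$, the case $m=4$ gives all even $d\geq10$, and $m\geq6$ forces $d\geq21$.
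\end{proof}

\section{The Gaudin model and a signed count}\label{gaudin}

\subsection{The Gaudin operators}
Let $U_1,\dots,U_n$ be finite-dimensional $\g$-modules, with Hermitian products invariant under the compact form of $\g$, and let $z=(z_1,\dots,z_n)$ be distinct points of $\CC$. The \emph{current} of $X\in\g$ is
\begin{equation*}
X(u)=\sum_{i=1}^n\frac{X_i}{u-z_i},
\end{equation*}
where $X_i$ is the action of $X$ on the $i$-th factor of $U_1\otimes\dots\otimes U_n$. We write $M$ for the space of $\g$-invariants in this tensor product. An \emph{eigenvalue} of a differential operator with commuting matrix coefficients is the scalar operator obtained by evaluating the coefficients on a joint eigenvector. The spectrum is \emph{simple} if the number of eigenvalues equals the dimension of the space.

We collect the known results that we need in one statement.

\begin{thm}[\cite{FFR,Fre,LMV,Lu,Ryb2}]\label{known}
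There are noncommutative polynomials $B_j(u;z)$ in the currents and their derivatives, independent of $n$, of $z$ and of the modules, such that the operator
\begin{equation*}
\DD(z)=\partial^{2m+1}+\sum_{j=2}^{2m+1}B_j(u;z)\,\partial^{2m+1-j}
\end{equation*}
has the following properties.
\begin{enumerate}
\item For fixed $z$, all the $B_j(u;z)$ commute with each other and with $\g$. Moreover, $B_j(cu;cz)=c^{-j}B_j(u;z)$.
\item If $U_i=V_{\lambda^i}$, the eigenvalues of $\DD(z)$ on $M$ are exactly the rational opers which have type $\lambda^i$ at $z_i$ and no other singular point in $\PP^1$. If the $z_i$ are real, the spectrum on $M$ is simple.
\item The Hermitian adjoint of $B_j(u;z)$ is $B_j(\bar u;\bar z)$.
\item If $g$ is a M\"obius transformation and all the $g(z_i)$ are finite, then $g^*\DD(gz)=\DD(z)$ on $M$, with $g^*$ defined by \eqref{pullback}.
\end{enumerate}
\end{thm}

The operators were constructed in \cite{FFR} from the centre of the affine vertex algebra at the critical level. Part (2) is proved in \cite{LMV}, where the kernels of rational opers appear, after clearing denominators, as self-dual spaces; see \cite{Ryb2} for all simple Lie algebras. Part (3) says that the $B_j$ are real and fixed by the Cartan anti-involution \cite{Lu}. Part (4) is the independence of the construction from the choice of coordinate on $\PP^1$ \cite{Fre}.

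\begin{lemma}\label{onepoint}
For one point $z=0$ and the module $V_\mu$, the operator $\DD(0)$ is the scalar operator $D_\mu$.
\end{lemma}

\begin{proof}
It is scalar by Schur's lemma. On $V_\mu\otimes V_\mu$, the operator $\DD(0,w)$ tends to $\DD(0)\otimes1$ as $w\to\infty$. By Theorem \ref{known}(2), its only eigenvalue on the invariant line is $g_w^*D_\mu$, where $g_w(u)=u/(1-u/w)$. This tends to $D_\mu$.
\end{proof}

\subsection{The Hermitian form}
We now fix partitions $\lambda^1,\dots,\lambda^s$, with $s\geq1$, and put
\begin{equation*}
U=V_{\lambda^1}\otimes\dots\otimes V_{\lambda^s},\qquad M=(U\otimes U)^\g,\qquad N=\dim U^{\GL_m}.
\end{equation*}
Let $\Conf$ be the set of $x\in(\CC^*)^s$ whose coordinates have distinct images in $\RP^2$. It is connected, since its complement has real codimension $2$. For $x\in\Conf$, let $\DD_x$ be the operator $\DD(x,\sigma x)$ acting on $M$. By Proposition \ref{dictionary} and Theorem \ref{known}(2), its definite eigenvalues correspond bijectively to the congruence classes of antipodal maps with type $\lambda^i$ at the image of $x_i$ and no other singular points.

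Let $P$ exchange the two factors of $U\otimes U$. It is a unitary involution, so
\begin{equation*}
h(v,w)=\langle v,Pw\rangle
\end{equation*}
is a nondegenerate Hermitian form on $M$. The $h$-adjoint of an endomorphism $A$ is $A^\sharp=PA^*P$. For a matrix differential operator $\DD$, we define $\DD^\sharp$ by replacing each coefficient $B(u)$ by $B(\bar u)^\sharp$.

\begin{defn}
Let $\Omega\subset\CC^*$ be open, connected and stable under $\sigma$. A monic operator $\DD$ of order $2m+1$, with commuting holomorphic coefficients $\Omega\to\End M$, is \emph{admissible} if its eigenvalues are opers on $\Omega$ and $\DD^\sharp=\kappa^*\DD$.
\end{defn}

The operator $\DD_x$ is admissible on any such $\Omega$ which avoids the $x_i$. Indeed, if $z=(x,\sigma x)$, then exchanging the two halves of $\bar z$ gives $\kappa z$. Parts (3) and (4) of Theorem \ref{known} therefore give
\begin{equation*}
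\DD(z)^\sharp=P\DD(\bar z)P=\DD(\kappa z)=\kappa^*\DD(z).
\end{equation*}

Let $\DD$ be admissible, and let $M=\bigoplus_DM_D$ be its decomposition into joint generalized eigenspaces. The algebra generated by the values of its coefficients is stable under $\sharp$.

\begin{lemma}\label{orthogonal}
We have $h(M_D,M_{D'})=0$ unless $D'=D^\sigma$.
\end{lemma}

\begin{proof}
Generalized eigenspaces of $A$ and of $A^\sharp$ are $h$-orthogonal unless their eigenvalues are conjugate. The only eigenvalue of $\DD^\sharp$ on $M_{D'}$ is $\kappa^*D'$. Hence a nonzero pairing forces $\overline D=\kappa^*D'$.
\end{proof}

In particular, $h$ is nondegenerate on $M_D$ when $D$ is real. We write $\sgn(D)$ for its signature there, that is, the number of positive squares minus the number of negative ones.

\begin{defn}
The \emph{signed count} of an admissible operator is
\begin{equation*}
\delta(\DD)=\sum_{D\text{ definite}}\sgn(D).
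\end{equation*}
\end{defn}

\subsection{Deformation invariance}

\begin{lemma}\label{continuity}
Let $\DD_n$ and $\DD$ be admissible on $\Omega$, and suppose that $\DD_n\to\DD$ locally uniformly. For large $n$, the eigenvalues of $\DD_n$ can be partitioned into sets $\EE_n(D)$, indexed by the eigenvalues $D$ of $\DD$, with the following properties.
\begin{enumerate}
\item The generalized eigenspaces of the elements of $\EE_n(D)$ have total dimension $\dim M_D$.
\item If $D'\in\EE_n(D)$ is real, then $D$ is real, and $D'$ is definite if and only if $D$ is.
\item If $D$ is real, then $\sgn(D)$ is the sum of $\sgn(D')$ over the real $D'\in\EE_n(D)$.
\end{enumerate}
In particular, $\delta(\DD_n)=\delta(\DD)$ for large $n$.
\end{lemma}

\begin{proof}
Choose a finite linear combination $A$ of values of the coefficients of $\DD$ which has different eigenvalues on the different spaces $M_D$. Let $A_n$ be the same combination for $\DD_n$. Let $M_D^n$ be the sum of the generalized eigenspaces of $A_n$ for the eigenvalues close to that of $A$ on $M_D$. Spectral projectors are continuous, so $M^n_D\to M_D$. The space $M_D^n$ is a sum of joint generalized eigenspaces of $\DD_n$, and we let $\EE_n(D)$ be the set of their eigenvalues. This gives (1).

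We claim that every sequence $D_n\in\EE_n(D)$ converges locally uniformly to $D$. Take unit eigenvectors $v_n$ with eigenvalue $D_n$. Every subsequence has a further subsequence along which $v_n$ converges. The limit is a joint eigenvector of $\DD$ lying in $M_D$, so it has eigenvalue $D$. The coefficients of $D_n$ are $\langle B_n(u)v_n,v_n\rangle$, where $B_n$ runs over the coefficients of $\DD_n$, and the claim follows.

If the $D_n$ are real for infinitely many $n$, then $D$ is real. Since $\Omega$ is connected and solutions depend continuously on the coefficients, the Cauchy kernels converge locally uniformly on $\Omega\times\Omega$. So the matrices \eqref{inertia} converge. Their limit is nondegenerate, and hence they eventually have the inertia of the limit. As the sequence was arbitrary, this proves (2).

Finally, let $D$ be real. For large $n$, the form $h$ is nondegenerate on $M_D^n$, with signature $\sgn(D)$. By Lemma \ref{orthogonal}, the set $\EE_n(D)$ is then stable under $\sigma$, and different orbits give orthogonal subspaces. An orbit with two elements gives a sum of two isotropic subspaces, which has signature zero. This proves (3).
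\end{proof}

If $x^n\to x$ in $\Conf$, the lemma applies to $\DD_{x^n}\to\DD_x$, with $\Omega$ the complement in $\CC^*$ of small closed discs around the $x_i$ and of their antipodal images. We obtain two consequences. First, $\delta(\DD_x)$ is constant on the connected space $\Conf$. Second, on the open set where $\DD_x$ has simple spectrum, the number of definite eigenvalues is locally constant. Indeed, there each $\EE_n(D)$ has one element, which by (2) and (3) is definite exactly when $D$ is.

\subsection{Pinching the equator}
Write $U=\bigoplus_\mu R_\mu\otimes V_\mu$, with $R_\mu=\Hom_\g(V_\mu,U)$. Since every $V_\mu$ is self-dual,
\begin{equation*}
M=\bigoplus_\mu M_\mu,\qquad M_\mu=R_\mu\otimes R_\mu\otimes(V_\mu\otimes V_\mu)^\g .
\end{equation*}
Let $\DD_0$ be the operator on $\CC^*$ which acts on $M_\mu$ as the scalar operator $D_\mu$.

\begin{prop}\label{count}
Let $x\in\Conf$. As $t\to0^+$, the operator $\DD_{tx}$ tends to $\DD_0$ locally uniformly on $\CC^*$. The operator $\DD_0$ is admissible, with
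\begin{equation*}
\sgn(D_\mu)=(-1)^{|\mu|}\dim R_\mu .
\end{equation*}
Consequently, $\delta(\DD_x)=N$ for every $x\in\Conf$.
\end{prop}

\begin{proof}
For small $t$ we have $tx\in\Conf$. The points $tx_i$ tend to $0$ and their antipodes tend to $\infty$, so the current $X(u)$ tends to $(X\otimes1)/u$ on $U\otimes U$. The first assertion now follows from Lemma \ref{onepoint}. The identity $\DD^\sharp=\kappa^*\DD$ passes to the limit, and the $D_\mu$ are opers, so $\DD_0$ is admissible.

The involution $P$ preserves $M_\mu$, and the signature of $h$ on $M_\mu$ is the trace of $P$ there. Exchanging the factors has trace $\dim R_\mu$ on $R_\mu\otimes R_\mu$, and acts by $(-1)^{|\mu|}$ on the line $(V_\mu\otimes V_\mu)^\g$. This gives $\sgn(D_\mu)$.

Now apply Lemma \ref{continuity} on the annulus $1/2<|u|<2$. By Example \ref{monomial} and the Cartan--Helgason theorem,
\begin{equation*}
\delta(\DD_x)=\delta(\DD_{tx})=\delta(\DD_0)=\sum_{\mu\text{ even}}\dim R_\mu=N.\qedhere
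\end{equation*}
\end{proof}

\section{Projective planes with prescribed singularities}\label{singularities}

\subsection{The existence theorem}
For distinct points $p=(p_1,\dots,p_s)$ of $\RP^2$, let $\nu(p)$ be the number of congruence classes of antipodal maps to $S^{2m}$ which have type $\lambda^i$ at $p_i$ and no other singular points. It is finite by Theorem \ref{known}(2).

\begin{thm}\label{main}
Let $N=\dim(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^s})^{\GL_m}$.
\begin{enumerate}
\item If $N>0$, then $\nu(p)\geq1$ for every $p$.
\item We have $\nu(p)\geq N$ on a dense open set of configurations.
\item We have $\nu(p)=N$ on a nonempty open set of configurations. If $s\leq2$, this holds for every $p$.
\end{enumerate}
In particular, the types $\lambda^1,\dots,\lambda^s$ occur at every configuration if and only if $N>0$.
\end{thm}

For the third part we need a closer look at the degeneration of the previous section.

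\begin{lemma}\label{sharp}
Let $x_1,\dots,x_s$ be distinct positive real numbers. For small $t>0$, the operator $\DD_{tx}$ has simple spectrum and exactly $N$ definite eigenvalues.
\end{lemma}

\begin{proof}
The $s$-point operator $\DD(x)$ on $U$ commutes with $\g$, so it acts on $R_\mu\cong(U\otimes V_\mu)^\g$. Choose a real M\"obius transformation $g$ with the $g(x_i)$ and $g(\infty)$ finite. Applying Theorem \ref{known}(4) to the points $(x,w)$ and letting $w\to\infty$, we get $\DD(x)=g^*\DD(gx,g\infty)$ on this space. By Theorem \ref{known}(2), the spectrum on $R_\mu$ is simple and consists of opers of type $\mu$ at $\infty$. So the spectrum on $\bigoplus_\mu R_\mu$ is simple too.

We can therefore choose real numbers $c_k$ and $u_k\neq 0$ such that
\begin{equation*}
A=\sum_kc_kB_{j_k}(u_k;x)
\end{equation*}
has distinct eigenvalues $a_1,\dots,a_r$ on $\bigoplus_\mu R_\mu$, where $r=\sum_\mu\dim R_\mu$. By Theorem \ref{known}(3), $A$ is Hermitian, so these eigenvalues are real. By homogeneity,
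\begin{equation*}
A_t=\sum_kc_kt^{j_k}B_{j_k}(tu_k;tx,\sigma(tx))=\sum_kc_kB_{j_k}(u_k;x,t^{-2}\sigma x)
\end{equation*}
tends to $A\otimes1$ as $t\to0$. Hence $A_t^\sharp$ tends to $1\otimes A$.

The endomorphism $C_t=A_t+iA_t^\sharp$ of $M$ belongs to the algebra generated by the coefficients of $\DD_{tx}$. The eigenvalues of its limit are the numbers $a_k+ia_l$, where $a_k$ and $a_l$ come from the same $R_\mu$. They are all simple, and exactly $r$ of them lie on the line $\RR(1+i)$. For small $t$, it follows that $\DD_{tx}$ has simple spectrum and that at most $r$ eigenvalues of $C_t$ lie on this line.

If $D$ is a real eigenvalue of $\DD_{tx}$, then $h$ is nonzero on the line $M_D$. So $A_t$ and $A_t^\sharp$ act there by conjugate scalars $a$ and $\bar a$, and $C_t$ acts by $a+i\bar a\in\RR(1+i)$. Hence $\DD_{tx}$ has at most $r$ real eigenvalues. On the other hand, by Proposition \ref{count} and Lemma \ref{continuity}(3), the set of eigenvalues attached to $D_\mu$ contains at least $\dim R_\mu$ real ones. It must then contain exactly that many. By Lemma \ref{continuity}(2), they are definite precisely when $\mu$ is even.
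\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map from $\Conf$ to the configuration space of $\RP^2$ is open and has dense image, and every configuration can be rotated into the image. So it suffices to count the definite eigenvalues of $\DD_x$ for $x\in\Conf$. If $N>0$, the sum defining $\delta(\DD_x)$ is nonzero by Proposition \ref{count}, and so it has at least one term. This proves (1).

By Theorem \ref{known}(2), the operator $\DD(z)$ has simple spectrum on $M$ for real $z\in\CC^{2s}$. Taking the discriminant of a suitable combination of its coefficients, we find a nonzero polynomial $Q(z)$ outside whose zeros the spectrum is simple. The function $Q(x,\sigma x)$ is a nonzero rational function of $x$ and $\bar x$, so it is nonzero on a dense open subset of $\Conf$. On this subset every term of $\delta(\DD_x)$ is $\pm1$, which proves (2).

The number of definite eigenvalues is locally constant where the spectrum is simple, so Lemma \ref{sharp} gives the first assertion of (3). If $s\leq2$, the points $x_i,\sigma x_i$ lie on a great circle, and a M\"obius transformation makes them real. By parts (2) and (4) of Theorem \ref{known}, the spectrum is then simple on all of $\Conf$. Since $\Conf$ is connected, the number is $N$ everywhere.
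\end{proof}

\subsection{Simple singularities}
We call a singular point \emph{simple} if its type is $(1,0,\dots,0)$. For a partition $\mu$ of $a$, let $f^\mu$ be the number of standard Young tableaux of shape $\mu$.

\begin{corol}
Let $m$ be even and $d=m(m+1)/2+2a$, with $a\geq0$. Any $2a$ distinct points of $\RP^2$ are the singular points, all simple, of a full conformal minimal immersion $\RP^2\to S^{2m}$ of degree $d$. For general points there are at least
\begin{equation*}
\binom{2a}{a}\sum_{|\mu|=a}(f^\mu)^2
\end{equation*}
congruence classes of such immersions, where $\mu$ has at most $m$ parts. The space of all full harmonic maps $\RP^2\to S^{2m}$ of degree $d$ has real dimension $2d+m^2$.
\end{corol}

\begin{proof}
As a $\GL_m$-module, $V_{(1,0,\dots,0)}$ is $E\oplus E^*$, with $E=\CC^m$. Invariants in its $2a$-th tensor power occur only in the $\binom{2a}{a}$ summands isomorphic to $\End(E^{\otimes a})$. By Schur--Weyl duality, each of these contributes $\sum(f^\mu)^2$. The first two assertions now follow from Theorem \ref{main} and Lemma \ref{plucker}. (For $a=0$, use one point of type zero.)

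Through Theorem \ref{calabi} and \eqref{realW}, the space of maps is a semialgebraic set. Sending a map to the divisor $\sum_p|\lambda(p)|\,p$ defines a semialgebraic map to the $2a$-th symmetric product of $\RP^2$. Its image contains all reduced divisors, and each fibre is a finite union of free orbits of $\mathrm O(2m+1)$. So the dimension is $4a+m(2m+1)=2d+m^2$.
\end{proof}

\begin{ex}
For $S^4$ the lower bound is $\frac1{a+1}\binom{2a}{a}^2$. In degrees $5$, $7$ and $9$ it equals $2$, $12$ and $100$.
\end{ex}

\subsection{The four-sphere}
For $m=2$, existence never depends on the position of the points.

\begin{thm}\label{four}
Let $p_1,\dots,p_s$ be distinct points of $\RP^2$, $s\geq1$, and let $\lambda^1,\dots,\lambda^s$ be nonzero partitions with at most two parts. There is a full harmonic map $\RP^2\to S^4$ with type $\lambda^i$ at $p_i$ and no other singular points if and only if $\sum_i|\lambda^i|$ is even and neither of the following holds:
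\begin{enumerate}
\item $s=1$ and both parts of $\lambda^1$ are odd;
\item $s=2$, $\lambda^1=(a,a)$ and $\lambda^2=(b,b)$, with $a+b$ odd.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{plucker} and Theorem \ref{degrees}, the sum $\sum_i|\lambda^i|=d-3$ must be even. Assume that it is. By parts (1) and (3) of Theorem \ref{main}, it suffices to show that $N=0$ exactly in the two cases listed. For $s=1$ this is the Cartan--Helgason theorem.

Let $s=2$. By self-duality, $N>0$ if and only if the two representations have a common irreducible $\GL_2$-submodule. Put $E=\CC^2$, $\Delta=\det E$ and $T=\mathfrak{sl}(E)$. Then
\begin{equation*}
V_{(1,0)}=E\oplus E^*,\qquad V_{(1,1)}=\Delta\oplus\Delta^{-1}\oplus T,\qquad V_{(2,0)}\supset T.
\end{equation*}
The Cartan product makes $\bigoplus_\lambda V_\lambda$ an integral domain. So, if $V_\lambda$ contains a $\GL_2$-module $F$ and $V_\mu$ contains a character $\chi$, then $V_{\lambda+\mu}$ contains $F\otimes\chi$. In particular, submodules persist when an even partition is added. Writing $\lambda=k(1,0)+l(1,1)$, we find that $V_\lambda$ contains $E\cong E^*\otimes\Delta$ if $k$ is odd. If $k$ is even, it contains
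\begin{itemize}
\item the trivial module, if $l$ is even;
\item $T$, if $k>0$ or $l$ is odd;
\item $T\otimes\Delta$, if $l$ is even and positive, or if $l$ is odd and $k>0$.
\end{itemize}
The numbers $k$ of $\lambda^1$ and $\lambda^2$ have the same parity. The list thus provides a common submodule unless both have $k=0$ and their numbers $l$ have opposite parities. This is case (2).

To see that $N=0$ in that case, recall that the image of $\GL_2$ in $\SO(V_{(1,1)})=\SO_5$ is $\SO_2\times\SO_3$, and that $V_{(a,a)}$ is the space of harmonic polynomials of degree $a$ on $\CC^5$. An invariant of $V_{(a,a)}\otimes V_{(b,b)}$ is therefore an invariant polynomial of degree $a+b$ in two vectors of $\CC^2\oplus\CC^3$. We have $-1\in\SO_2$, and the $\SO_3$-invariants of two vectors are generated by their scalar products. So every such polynomial is even, and $N=0$.

Finally, let $s\geq3$ and $\mu=\lambda^2+\dots+\lambda^s$. The tensor product contains $V_{\lambda^1}\otimes V_\mu$, so $N>0$ unless every $\lambda^i$ has two equal parts. In the remaining case $\mu=(c,c)$ with $c\geq2$. Both $\lambda^2$ and $\mu-\lambda^2$ pair positively with the coroot of the simple root $(0,2)$, so $V_{\lambda^2}\otimes V_{\mu-\lambda^2}$ contains $V_{(c,c-2)}$. By the case $s=2$, the product $V_{\lambda^1}\otimes V_{(c,c-2)}$ has a nonzero invariant. Hence $N>0$.
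\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} G. Ball and J. Madnick, \emph{The second variation of $2$-spheres in the $2n$-sphere} (2026), arXiv:2609.17887.

\bibitem{Bar} J. L. M. Barbosa, \emph{On minimal immersions of $S^2$ into $S^{2m}$}, Trans. Amer. Math. Soc. \textbf{210} (1975), 75--106.

\bibitem{BVW} J. Bolton, L. Vrancken and L. M. Woodward, \emph{Minimal immersions of $S^2$ and $\RR P^2$ into $\CC P^n$ with few higher order singularities}, Math. Proc. Cambridge Philos. Soc. \textbf{111} (1992).

\bibitem{BW} J. Bolton and L. M. Woodward, \emph{Higher singularities and the twistor fibration $\pi:\CC P^3\to S^4$}, Geom. Dedicata \textbf{80} (2000).

\bibitem{Cal} E. Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres}, J. Differential Geom. \textbf{1} (1967), 111--125.

\bibitem{Eji} N. Ejiri, \emph{Equivariant minimal immersions of $S^2$ into $S^{2m}(1)$}, Trans. Amer. Math. Soc. \textbf{297} (1986), 105--124.

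\bibitem{FFR} B. Feigin, E. Frenkel and N. Reshetikhin, \emph{Gaudin model, Bethe ansatz and critical level}, Comm. Math. Phys. \textbf{166} (1994), 27--62.

\bibitem{Fer} L. Fern\'andez, \emph{The dimension and structure of the space of harmonic $2$-spheres in the $m$-sphere}, Ann. of Math. (2) \textbf{175} (2012), 1093--1125.

\bibitem{Fre} E. Frenkel, \emph{Gaudin model and opers}, Infinite dimensional algebras and quantum integrable systems, Progr. Math., vol. 237, Birkh\"auser, 2005, pp. 1--58.

\bibitem{Gab} R. Gabdurakhmanov, \emph{Spaces of harmonic maps of the projective plane to the four-dimensional sphere}, J. Geom. \textbf{111} (2020).

\bibitem{GW} R. Goodman and N. R. Wallach, \emph{Symmetry, representations, and invariants}, Grad. Texts in Math., vol. 255, Springer, 2009.

\bibitem{Kar} M. Karpukhin, \emph{Index of minimal spheres and isoperimetric eigenvalue inequalities}, Invent. Math. \textbf{223} (2021), 335--377.

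\bibitem{Lu} K. Lu, \emph{Lower bounds for numbers of real self-dual spaces in problems of Schubert calculus}, SIGMA \textbf{14} (2018), 046.

\bibitem{LMV} K. Lu, E. Mukhin and A. Varchenko, \emph{Self-dual Grassmannian, Wronski map, and representations of $\mathfrak{gl}_N$, $\mathfrak{sp}_{2r}$, $\mathfrak{so}_{2r+1}$}, Pure Appl. Math. Q. \textbf{13} (2017), 291--335.

\bibitem{MT} E. Mukhin and V. Tarasov, \emph{Lower bounds for numbers of real solutions in problems of Schubert calculus}, Acta Math. \textbf{217} (2016), 177--193.

\bibitem{Ryb1} L. Rybnikov, \emph{Cactus group and monodromy of Bethe vectors}, Int. Math. Res. Not. (2018), 202--235.

\bibitem{Ryb2} L. Rybnikov, \emph{A proof of the Gaudin Bethe ansatz conjecture}, Int. Math. Res. Not. (2020), 8766--8785.

\end{thebibliography}

\end{document}
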